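\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Nt}{Nt}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Nab}{\overline{\nabla}}
\newcommand{\Del}{\overline{\Delta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
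\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}

\title{A Short Proof of Castro's Theorem on the Fargues--Scholze Functor at Generic Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a quasi-split $p$-adic group and a representation $\pi$ with generic Fargues--Scholze parameter $\phi$, Castro has computed the images of $i_{b!}\pi$, $i_{b\sharp}\pi$, $i_{b\sharp!}\pi$ and $i_{b!*}\pi$ under the Fargues--Scholze functor, conditionally on several expected properties of that functor. They are equivariant coherent complexes on the nilpotent cone of the centralizer of $\phi$. We give a shorter proof of the whole theorem under the same hypotheses. After one computation of Eisenstein series, the rest follows from full faithfulness and from Bezrukavnikov's results for connected groups. The proof uses no intertwining operators, no Weyl equivariance of the functor, no twisted group algebras and no exactness theorem for Hecke operators. We also show that the hypothesis on the classical local Langlands correspondence can be dropped.
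\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite extension $F/\mathbb{Q}_p$, a prime $\ell\neq p$, and a quasi-split reductive group $G$ over $F$ with a Whittaker datum $\psi$. In the form given to it by Bertoloni Meli and Oi \cite{BMO}, the local Langlands conjecture matches two kinds of pairs. A pair $(b,\pi)$ consists of an element of the Kottwitz set $B(G)$ and a smooth irreducible representation of $G_b(F)$. A pair $(\phi,\rho)$ consists of an L-parameter and an irreducible representation of its centralizer $S_\phi$. The work of Fargues and Scholze \cite{FS} attaches a semisimple parameter to each $(b,\pi)$ and yields a functor
\[
c_\psi:D(\Bun_G)\to\mathrm{QCoh}(\Par_G),
\]
which should identify compact objects with coherent complexes.

A pair $(b,\pi)$ with parameter $\phi$ gives four sheaves on $\Bun_G$, namely $i_{b!}\pi$, $i_{b\sharp}\pi$ and the intermediate extensions $i_{b\sharp!}\pi$, $i_{b!*}\pi$. Their images under $c_\psi$ are supported on the locus of parameters with semisimplification $\phi$. If this locus is one point, $\phi$ is called \emph{generous}, and all four images should be the skyscraper attached to some $\rho$. If no parameter in the locus has monodromy, $\phi$ is called \emph{generic}. The locus is then the image of a closed immersion $\nu:\cN/S_\phi\to\Par_G$, where $\cN$ is the nilpotent cone of $S_\phi$. Hansen \cite[Section 2.3]{Han} predicted that the four images come from complexes $\Nab_\rho,\Del_\rho,IC_\rho,\delta_\rho$ on $\cN/S_\phi$. Castro constructed these complexes in general and proved the following.

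\begin{introthm}[{\cite[Theorem 3.3.2]{Cas}}; see Theorem \ref{main}]
Let $\phi$ be semisimple and generic. Assume that $c_\psi$ is fully faithful on compact objects at $\phi$ and is compatible with Eisenstein series. For $G$ and its Levi subgroups, assume the expected description at generous parameters, and assume that Fargues--Scholze parameters are the semisimplified classical ones. Then there is a bijection $(b,\pi)\mapsto\rho$ from the pairs with parameter $\phi$ to $\Irr(S_\phi)$ such that $c_\psi$ sends
\[
i_{b!}\pi,\ \ i_{b\sharp}\pi,\ \ i_{b\sharp!}\pi,\ \ i_{b!*}\pi
\qquad\text{to}\qquad
\nu_*\Nab_\rho,\ \ \nu_*\Del_\rho,\ \ \nu_*IC_\rho,\ \ \nu_*\delta_\rho .
\]
Moreover $c_\psi$ is t-exact at $\phi$ for the hadal and perverse-coherent t-structures.
\end{introthm}

The theorem is conditional here, as it is in \cite{Cas}. For $\mathrm{GL}(n)$ all its hypotheses reduce to Eisenstein compatibility, by \cite{FS,HM,Zou}.

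Our purpose is to give a simpler proof. We keep the starting point of Hansen and Castro: at a generic parameter, the spectral Eisenstein series of a skyscraper is a pushforward from the Springer resolution. The other main steps are replaced as follows.

\begin{enumerate}
\item \emph{Irreducible representations.} Eisenstein series only see parabolic inductions. Castro isolates $\pi$ by proving that these are completely reducible, using intertwining operators, the Langlands classification and Heiermann's theorem on poles of the $\mu$-function \cite[Appendix A]{Cas}. We write $\pi$ as the image of a map between two inductions. Full faithfulness turns this into a map of representations of the reductive group $S_\phi$, so the image splits off.

\item \emph{The functor $i_{b\sharp}$.} Castro computes a second Eisenstein series and compares it with the first through a Weyl equivariance of $c_\psi$, proved by way of geometric Satake \cite[Proposition 2.3.5]{Cas}. We observe that the maps $i_{b\sharp}\pi\to i_{b!}\pi$ and $\nu_*\Del_\rho\to\nu_*\Nab_\rho$ have the same universal property.

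\item \emph{The functor $i_{b!*}$.} Here one must match the perverse and standard t-structures. Castro first proves that Hecke operators are exact and then applies results of Hansen and of Hansen--Mann \cite[Section 4.1]{Cas}. We show by Grothendieck duality that the top cohomological degree of $c_\psi(A)$ depends only on the stalks of $A$.

\item \emph{Disconnected centralizers.} Castro develops a twisted Clifford theory for sheaves \cite[Sections 2.4--2.6]{Cas}. We define $\Nab_\rho$ functorially in $\rho$, so that statements about it descend from $S_\phi^\circ$ on taking invariants.
\end{enumerate}

Section 2 states the results we quote and defines the four complexes. Section 3 proves the theorem, without using any result of \cite{Cas}. Section 4, which the proof does not need, removes the hypothesis on classical parameters.

\subsection{Notation}

\begin{itemize}
\item Coefficients and dual groups are over $k=\overline{\mathbb{Q}}_\ell$. We write $\Gamma\supset W_F\supset I_F$ for the Galois, Weil and inertia groups, $q$ for the size of the residue field, $\mathrm{Fr}$ for a geometric Frobenius, and $\deg$ for the quotient map $W_F\to\mathbb{Z}$.

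\item The group $\hat G$ has a $\Gamma$-stable pinning with torus $\hat T$. If $P\subset G$ is a standard parabolic with Levi $M$, then $\hat P^-=\hat M\hat U^-$ is the dual of the opposite parabolic.

\item Fix a representation of ${}^LG$ which is faithful on $\hat G$. Its trace form gives compatible, conjugation-invariant inner products on $X_*(T)_{\mathbb{Q}}$ and $X^*(T)_{\mathbb{Q}}$ for all tori $T\subset\hat G$. For $\lambda\in X^*(T)$, define $\lambda^\flat\in X_*(T)_{\mathbb{Q}}$ by $\lambda=(\lambda^\flat,-)$.

\item The Newton point of $b$ is $\Nt(b)$, and $|b|$ is its norm in $X^*(\hat T)_{\mathbb{Q}}$. The Kottwitz map is $\kappa$.

\item Functors on sheaves are derived, and $\Coh$ is the bounded derived category. $\Hom$ means maps of degree zero and $\Hom^\bullet$ maps of all degrees. Unless we say otherwise, ``generated'' refers to shifts, cones and direct summands.

\item All functors attached to $i_b$ are the \emph{renormalized} ones of \cite[Section 1.1]{Han}. We omit the superscript ``ren'', and we write $c$ for $c_\psi$.
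\end{itemize}

\subsection{Acknowledgements}

The theorem and the use of Eisenstein series to prove it are due to Castro, following Hansen. Proposition \ref{speceis} is their computation (\cite[Proposition 2.2.3]{Han}, \cite[Proposition 3.3.1]{Cas}), for which we supply a proof. The universal property in item 2 is Bezrukavnikov's argument for the uniqueness of a dual quasi-exceptional set \cite[Lemma 2]{Bez}. Using the normalizer of a Borel subgroup for the highest weight theory of a disconnected group is classical; compare \cite[Chapter 1]{Vog}. The local description of $\Par_G$ in Section \ref{geom} is an easy case of one in \cite{BCHN,BMK}. Two related works that we do not use are \cite{BMK}, which constructs spectral counterparts of the Harder--Narasimhan strata at all parameters, and \cite{YZ}, which studies t-structures on the generic part of the unipotent categorical correspondence.

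\section{Technical foundations}

\subsection{L-parameters}

Let $\phi$ be a semisimple L-parameter. Its centralizer $S=S_\phi$ in $\hat G$ is reductive, possibly disconnected.

\begin{defn}
The parameter $\phi$ is \emph{generic} if it is not the semisimplification of a parameter with nontrivial monodromy. Equivalently, $q^{-1}$ is not an eigenvalue of $\phi(\mathrm{Fr})$ on $\hat{\mathfrak g}^{\phi(I_F)}$. It is \emph{generous} if in addition $S^\circ$ is a torus.
\end{defn}

A parameter is \emph{discrete} if it factors through no proper Levi subgroup of ${}^LG$. For semisimple $\phi$ this says that $S^\circ=Z(\hat G)^{\Gamma,\circ}$, because the centralizer in ${}^LG$ of a torus of $S$ is a Levi subgroup \cite[Lemma 3.5]{Bor}.

From now on $\phi$ is semisimple and generic. We replace it by conjugates freely. Let $r$ be the rank of $S$, and identify the unipotent variety $\cU\subset S$ with the nilpotent cone $\cN\subset\fs$ by the exponential. For $s\in S$ put $\phi_s(w)=s^{\deg w}\phi(w)$. Then $u\mapsto\phi_u$ defines a closed immersion
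\[
\nu:\cN/S\to\Par_G
\]
onto the reduced fiber of the coarse moduli map through $\phi$ \cite[Propositions 1.3.1, 2.3.1]{Han}. Let $\cC=\Coh(\Par_G^\phi)$ be the category of coherent complexes on $\Par_G$ supported set-theoretically on this fiber. It is generated by the image of $\nu_*$.

\subsection{Review of Fargues--Scholze theory}\label{review}

We use \cite[Section VII.7]{FS} and \cite[Sections 1.1--1.2]{Han} as general references. For $b\in B(G)$ there are adjunctions $i_{b\sharp}\dashv i_b^*\dashv i_{b*}$ and $i_{b!}\dashv i_b^!$ between $D(G_b(F))$ and $D(\Bun_G)$, and maps of fully faithful functors $i_{b\sharp}\to i_{b!}\to i_{b*}$. The cone of the first map is supported on the proper generizations $b'$ of $b$. These are finite in number, and they satisfy $|b'|<|b|$ because their Newton points are strictly smaller in the dominance order. The functors $i_{b\sharp}$, $i_{b!}$ and $i_b^*$ preserve compact objects, and so does $i_b^!$ \cite[Theorem 1.3.1]{HHS}.

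The ring $\cO(\Par_G)$ acts on these categories, and $c$ and the functors above are linear over it. The Fargues--Scholze parameter of $(b,\pi)$ is the character by which this ring acts on $\pi$. It is the parameter of $\pi$ for $G_b$ followed by the Levi embedding ${}^LG_b\to{}^LG$, and it is compatible with parabolic induction \cite[Theorem IX.7.2, Corollary IX.7.3]{FS}. Let $\Pi_\phi$ be the set of pairs $(b,\pi)$ with parameter $\phi$.

Let $\fm\subset\cO(\Par_G)$ be the maximal ideal of $\phi$. Let $\cD\subset D(\Bun_G)$ and $\cD_b\subset D(G_b(F))$ consist of the compact objects killed by a power of $\fm$. The functors $i_{b\sharp},i_{b!},i_b^*,i_b^!$ respect these subcategories. Each Bernstein component is finite over the coarse moduli space (\cite{DHKM}; see also \cite[Lemma 1.6.4]{Han}). So $\cD_b$ consists of the bounded complexes with finite length cohomology whose constituents all have parameter $\phi$. By excision, $\cD$ is generated by the $i_{b!}\pi$ with $(b,\pi)\in\Pi_\phi$.

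The \emph{perverse} t-structure on $D(\Bun_G)$ is defined by the conditions $i_b^*A\in D^{\le0}$ and $i_b^!A\in D^{\ge0}$, for all $b$. The \emph{hadal} t-structure on compact objects is that of \cite[Theorem 1.2.3]{Han}. Its coconnective objects are those with all stalks in degrees $\ge0$. Its truncations are built by repeatedly applying $i_{b\sharp}\tau^{\le0}i_b^*$ and taking cones. It therefore restricts to $\cD$, and
\begin{equation}\label{hadal}
{}^h\cD^{\le0}=\langle i_{b\sharp}\pi[n]\rangle,\qquad {}^h\cD^{\ge0}=\langle i_{b!}\pi[-n]\rangle\qquad((b,\pi)\in\Pi_\phi,\ n\ge0),
\end{equation}
where brackets denote closure under extensions. The two intermediate extensions are
\[
i_{b\sharp!}\pi=\mathrm{im}({}^hH^0i_{b\sharp}\pi\to{}^hH^0i_{b!}\pi),\qquad
i_{b!*}\pi=\mathrm{im}({}^pH^0i_{b!}\pi\to{}^pH^0i_{b*}\pi).
\]

Let $P$ be a standard parabolic with Levi $M$, and let $\beta\in B(M)$ be basic with image $b\in B(G)$. Twisting $P\cap Z_G(\Nt(\beta))$ by $\beta$ gives a parabolic of $G_b$ with Levi $M_\beta$. Write $I(\sigma)$ for the normalized induction along it of a representation $\sigma$ of $M_\beta(F)$.

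\begin{prop}[{\cite[Proposition 2.2.12, Corollary 2.2.14]{HHS}}]\label{auteis}
The geometric Eisenstein series $\Eis_P(i_{\beta!}\sigma)$ is $i_{b!}I(\sigma)$ if $\Nt(\beta)$ is antidominant, and $i_{b\sharp}I(\sigma)$ if $\Nt(\beta)$ is dominant.
\end{prop}

The dominant case is used only in Section 4. The spectral functor $\Eis^{\mathrm{spec}}_{P^-}$ is $*$-pullback followed by pushforward along the diagram of derived stacks $\Par_M\leftarrow\Par_{P^-}\to\Par_G$.

\subsection{Sheaves on the nilpotent cone}\label{cone}

Choose a Borel subgroup $B^\circ=TU$ of $S^\circ$, and declare the roots of $U$ negative. Its normalizer $B=N_S(B^\circ)$ meets every component of $S$, so $S/B=S^\circ/B^\circ$. Hence the Springer map $\mu:\fu/B\to\cN/S$ pulls back, along the finite \'etale cover $p:\cN/S^\circ\to\cN/S$, to the usual one $\mu^\circ:\fu/B^\circ\to\cN/S^\circ$. For a weight $\lambda$ of $T$ and a representation $E$ of $B/U$, put
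\[
A_\lambda=\mu^\circ_*\cO(\lambda),\qquad A_E=\mu_*(E\otimes\cO).
\]
Then $p^*A_E$ is the sum of the $A_\lambda$ over the weights of $E$, and $p_*A_\lambda=A_{\Ind_{B^\circ}^B\lambda}$. The functor $p^*$ is both left and right adjoint to $p_*$, and the identity functor is a summand of $p_*p^*$.

We use the middle perverse-coherent t-structure of \cite{AB}, always shifted by $-d$ with $d=\frac12\dim\cN$, so that $\cO_\cN$ lies in its heart. It exists on $\cN/S^\circ$, on $\cN/S$, and on the nilpotent thickenings of $\cN/S$, hence on $\cC$. The finite pushforwards $p_*$ and $\nu_*$ are t-exact for it.

\begin{thm}[{\cite[Fact 1, Propositions 3--5, Lemmas 2 and 9]{Bez}}]\label{bez}
Let $\lambda,\lambda'$ range over dominant weights. Write $\lambda'\prec\lambda$ if $\lambda'\neq\lambda$ and $\lambda'$ lies in the convex hull of the Weyl orbit of $\lambda$.

i) $A_\lambda$ is a sheaf in degree zero. Both $A_\lambda$ and $A_{w_0\lambda}$ are perverse-coherent, and each of these two families generates $\Coh(\cN/S^\circ)$.

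ii) $\End(A_\lambda)=k$, and $\Hom(A_\lambda,A_{\lambda'})=0$ unless $\lambda'=\lambda$ or $\lambda'\prec\lambda$.

iii) $\Hom^\bullet(A_{w_0\lambda},A_{\lambda'})=0$ for $\lambda'\neq\lambda$. There is a map $\theta_\lambda:A_{w_0\lambda}\to A_\lambda$, unique up to a scalar, whose cone lies in the subcategory generated by the $A_{\lambda'}$ with $\lambda'\prec\lambda$.
\end{thm}

The first assertion is Broer's vanishing theorem \cite{Bro}. The paper \cite{Bez} is written for simple groups. See \cite{Ach} for reductive groups with simply connected derived group, to which one reduces by a finite central cover. Note that $\lambda'\prec\lambda$ implies $|\lambda'|<|\lambda|$.

For a representation $V$ of $S$, the space of coinvariants $V_U$ is a representation of $B/U$ whose weights are the highest weights of $V|_{S^\circ}$. The adjoint functors $V\mapsto V_U$ and $\Ind_B^S$ are inverse equivalences between representations of $S$ and representations of $B/U$ with dominant weights. Indeed the unit and counit may be tested on identity components, where this is the Borel--Weil theorem. The highest weights of an irreducible $\rho$ are conjugate under $B$, so they have a common norm $|\rho|$.

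\begin{defn}
Put $\Nab_V=A_{V_U}$, and let $\delta_V$ be the skyscraper with fiber $V$ at $0\in\cN$.
\end{defn}

These are additive functors from representations of $S$ to coherent sheaves on $\cN/S$. Restriction to $\mu^{-1}(0)=S/B$ gives a map $\Nab_V\to\delta_V$. It is surjective, because the evident surjection $V\otimes\cO_\cN\to\delta_V$ factors through it. For dominant $\lambda$, with $V_\lambda$ the irreducible $S^\circ$-module of highest weight $\lambda$, we have
\begin{equation}\label{push}
p_*A_\lambda=\Nab_{\Ind_{S^\circ}^SV_\lambda}.
\end{equation}
So the $\Nab_\rho$ with $\rho\in\Irr(S)$ are perverse-coherent and generate $\Coh(\cN/S)$.

\begin{lem}\label{hom}
If $\rho,\rho'\in\Irr(S)$ and $|\rho|\le|\rho'|$, then $\Hom_S(\rho,\rho')\to\Hom(\Nab_\rho,\Nab_{\rho'})$ is bijective.
\end{lem}

\begin{proof}
By Theorem \ref{bez} ii), the map $\Hom_{S^\circ}(\rho,\rho')\to\Hom(p^*\Nab_\rho,p^*\Nab_{\rho'})$ is bijective. Take invariants under $\pi_0(S)$.
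\end{proof}

Let $\cT$ be a thick subcategory of an idempotent complete triangulated category. Call a map $X\to Y$ a \emph{$\cT$-cover} of $Y$ if its cone lies in $\cT$ and $\Hom(X,\cT)=0$. For two such maps we have $\Hom(X,X')=\Hom(X,Y')$, so every map $Y\to Y'$ lifts uniquely to the covers. Thus a cover is unique up to unique isomorphism over $Y$. Moreover, a direct sum decomposition of $Y$ lifts to a decomposition of its cover into covers of the summands.

Let $\cE_{<m}\subset\Coh(\cN/S)$ be generated by the $\Nab_\rho$ with $|\rho|<m$. By Theorem \ref{bez} iii) and adjunction, $p_*\theta_\lambda$ is an $\cE_{<|\lambda|}$-cover of \eqref{push}. Each summand of \eqref{push} therefore has a cover, which is a summand of $p_*A_{w_0\lambda}$ and so is perverse-coherent.

\begin{defn}
For $\rho\in\Irr(S)$, let $\Del_\rho\to\Nab_\rho$ be the $\cE_{<|\rho|}$-cover. Let $IC_\rho$ be its image in the perverse-coherent heart.
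\end{defn}

By construction each $p_*A_{w_0\lambda}$ is a direct sum of complexes $\Del_\rho$, and every $\Del_\rho$ occurs in such a sum.

\begin{rem}
These are the objects of \cite[Section 2.6]{Cas}. There $\rho$ is written as $\Ind_{S^\lambda}^S(E_\rho\otimes V_\lambda)$, where $S^\lambda$ is the stabilizer of $V_\lambda$, and $\Nab_\rho$ is the pushforward of $E_\rho\otimes A_\lambda$ from $\cN/S^\lambda$. This agrees with our definition because $\rho_U=\Ind_{B\cap S^\lambda}^B(E_\rho\otimes\lambda)$. Castro's $\Del_\rho$ is normalized so that $\theta_\lambda$ induces a map to $\Nab_\rho$, and the image of that map is his $IC_\rho$. The map is a summand of its own image under $p_*p^*$, which is a sum of copies of $p_*\theta_\lambda$. So it is the cover.
\end{rem}

\section{Main Theorem}

\subsection{The stack of parameters near a generic point}\label{geom}

Let $H$ be $\hat G$, or let $H=\hat U^-$ when $\phi$ factors through ${}^LM$. Put $S_H=S\cap H$. Let $Z^1_H$ be the derived scheme of parameters of the form $w\mapsto z(w)\phi(w)$ with $z(w)\in H$.

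\begin{lem}\label{etale}
With $S_H$ acting on itself by conjugation, the map
\[
e_H:H\times^{S_H}S_H\to Z^1_H,\qquad(h,s)\mapsto h\phi_sh^{-1},
\]
is \'etale at $(1,1)$.
\end{lem}

\begin{proof}
At $\phi$, the tangent space of $Z^1_H$ is the space of cocycles $Z^1(W_F,\fh)$, and the obstruction space is $H^2(W_F,\fh)$ (\cite[Section VIII.2]{FS}, \cite{Zhu}). Inertia acts on $\fh$ through a finite quotient, so its cohomology is $\fh^{I_F}$ in degree $0$ and $\fh^{I_F}(-1)$ in degree $1$. By genericity, $\mathrm{Fr}-1$ is invertible on the latter. Hence $H^*(W_F,\fh)=H^*(\mathbb{Z},\fh^{I_F})$. In particular $H^2=0$, so $Z^1_H$ is classical and smooth at $\phi$.

The tangent space of the source is $\fh/\fh^{W_F}\oplus\fh^{W_F}$. The first summand maps isomorphically onto the coboundaries. The second maps isomorphically onto $H^1$, because $\mathrm{Fr}$ acts semisimply on $\fh^{I_F}$.
\end{proof}

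The \'etale locus of $e_{\hat G}$ is open and $\hat G$-stable, and every unipotent class has $1$ in its closure. So $S/S\to\Par_G$ is \'etale along $\cU/S$. Thus $\Par_G$ is smooth there, and $\nu$ is a regular immersion. Its conormal bundle $C$ is that of $\cU$ in $S$, or equivalently that of $\cN$ in $\fs$. By Kostant \cite{Kos}, $\cN$ is cut out by a regular sequence of $r$ polynomials invariant under $S^\circ$. Hence $p^*C$ is trivial.

Let $\cC_{<m}\subset\cC$ be generated by the $\nu_*\Nab_\rho$ with $|\rho|<m$.

\begin{lem}\label{cover}
The map $\nu_*\Del_\rho\to\nu_*\Nab_\rho$ is a $\cC_{<|\rho|}$-cover.
\end{lem}

\begin{proof}
Its cone lies in $\cC_{<|\rho|}$. Let $X=p_*A_{w_0\lambda}$, with $\lambda$ a highest weight of $\rho$. As for any regular immersion, $\nu^*\nu_*X$ has a finite filtration with graded pieces $X\otimes\wedge^iC[i]$. These are sums of shifts of $X$, by the projection formula and the triviality of $p^*C$. So $\Hom^\bullet(\nu_*X,\nu_*\Nab_{\rho'})=0$ for $|\rho'|<|\rho|$. The same then holds for the summand $\Del_\rho$ of $X$.
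\end{proof}

We write $(\cC^{\le0},\cC^{\ge0})$ for the standard t-structure.

\begin{lem}\label{top}
An object $\cF\in\cC$ lies in $\cC^{\le0}$ if and only if $\Hom(\nu_*\Del_\rho,\cF[n])=0$ for all $\rho\in\Irr(S)$ and all $n>r$.
\end{lem}

\begin{proof}
We may test with the objects $\nu_*p_*A_{-\lambda}$, for $\lambda$ dominant, in place of the $\nu_*\Del_\rho$. The map $g=\nu p\mu^\circ$ from $\fu/B^\circ$ to the smooth locus of $\Par_G$ is a proper representable map of smooth stacks, of relative dimension $-r$. At the origin the two tangent complexes are $\mathrm{Lie}(B^\circ)[1]\oplus\fu$ and $\fs[1]\oplus\fs$, and $B^\circ$ acts trivially on both determinants. A line bundle on $\fu/B^\circ$ is determined by its fiber at the origin, so $g^!\cF=g^*\cF[-r]$. Duality and the projection formula give
\[
\Hom(\nu_*p_*A_{-\lambda},\cF[n])=H^{n-r}\big(\cN/S^\circ,\ A_\lambda\otimes p^*\nu^*\cF\big).
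\]

Suppose $\cF\neq0$ has its top cohomology in degree $t$. Since $A_\lambda$ is a sheaf and $\Gamma(\cN/S^\circ,-)$ is exact, the right side vanishes for $n>t+r$. It remains to find $\lambda$ for which it is nonzero at $n=t+r$. The sheaf $H^t(p^*\nu^*\cF)$ is nonzero. Its support is closed and $S^\circ$-stable, so it contains $0$. Its fiber at $0$ therefore has a quotient $V_\lambda^*$ for some dominant $\lambda$. The fiber of $A_\lambda$ at $0$ surjects onto $V_\lambda$. So the group in question surjects onto $(V_\lambda\otimes V_\lambda^*)^{S^\circ}\neq0$.
\end{proof}

Now let $P$ be a standard parabolic with Levi $M$, and suppose that $\phi$ factors through a discrete parameter $\phi_M$ of $M$. Put $S_M=S\cap\hat M$ and $T=S_M^\circ=Z(\hat M)^{\Gamma,\circ}$. Then $\phi_M$ is generous, and we write $i_{\phi_M}:*/S_M\to\Par_M$ for its inclusion. The groups $\hat M$ and $\hat P^-$ are the centralizer and the repelling parabolic of a cocharacter $\xi$ of $T$. Hence $S^\circ\cap\hat P^-$ is a Borel subgroup of $S^\circ$, with maximal torus $T$ and unipotent radical $U=S\cap\hat U^-$. We take it as $B^\circ$. Then $S_MU$ has finite index in $B$.

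\begin{prop}\label{speceis}
For a representation $\tau$ of $S_M$, we have $\Eis^{\mathrm{spec}}_{P^-}(i_{\phi_M*}\tau)\cong\nu_*A_E$, where $E=\Ind_{S_MU}^B\tau$.
\end{prop}

\begin{proof}
Take $H=\hat U^-$. Conjugation by $\xi^{-1}$ contracts the source of $e_H$ to $(1,1)$ and its target to $\phi$. By Lemma \ref{etale}, $Z^1_H$ is therefore classical and smooth everywhere. It is affine, being a connected closed subscheme of $Z^1_{\hat G}$, whose components are affine. The source is affine because $H/U$ is. So both coordinate rings are nonnegatively graded, with $k$ in degree zero. The graded map $e_H^*$ is an isomorphism on the completions at the fixed points, and hence is an isomorphism. This gives
\[
\Par_{P^-}\times_{\Par_M}(*/S_M)=Z^1_H/S_MH\cong U/S_MU\cong\fu/S_MU .
\]
The map from this stack to $\Par_G$ is the composite $\fu/S_MU\to\fu/B\xrightarrow{\mu}\cN/S\xrightarrow{\nu}\Par_G$. The claim follows by base change.
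\end{proof}

\subsection{Parabolically induced representations}

We now list the hypotheses. In them $P$ is any standard parabolic and $M$ is its Levi.

\begin{itemize}
\item[(FF)] The functor $c$ is fully faithful on $\cD$.
\item[(E)] There is an isomorphism $c\circ\Eis_P\cong\Eis^{\mathrm{spec}}_{P^-}\circ\,c_{\psi_M}$.
\item[(G)] For each generous parameter $\phi_M$ of $M$ there is a bijection $(\beta,\sigma)\mapsto\tau$, from the pairs for $M$ with parameter $\phi_M$ to $\Irr(S_{\phi_M})$, such that $c_{\psi_M}(i_{\beta!}\sigma)\cong i_{\phi_M*}\tau$ and $Z(\hat M)^\Gamma$ acts on $\tau$ by $-\kappa_M(\beta)$.
\item[(L)] If $\beta\in B(M)$ is basic and $\sigma$ is an irreducible supercuspidal representation of $M_\beta(F)$, then the Fargues--Scholze parameter of $\sigma$ is the semisimplification of a discrete Frobenius-semisimple parameter.
\end{itemize}

\begin{rem}
All four follow from the hypotheses of \cite[Theorem 3.3.2]{Cas}. Statement (E) is Conjecture 2.3.4 there, and (G) is part of Conjecture 3.1.3. Statement (L) follows from the assumed agreement with the classical correspondence, under which supercuspidal representations have discrete parameters.

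Castro assumes full faithfulness on the category $D(\Bun_G)^{\omega,\phi}$ of compact objects whose image is supported on the fiber through $\phi$. This contains $\cD$, since $c$ is linear over $\cO(\Par_G)$. Under his assumption the two categories coincide, because we will see that $c(\cD)$ is already all of $\cC$.
\end{rem}

\begin{defn}
An \emph{inducing datum} $(P,\beta,\sigma)$ over $b$ consists of a standard parabolic $P$ with Levi $M$, a basic $\beta\in B(M)$ with image $b$ and antidominant Newton point, and an irreducible representation $\sigma$ of $M_\beta(F)$ whose parameter $\phi_M$ is discrete and is conjugate to $\phi$ in ${}^LG$.
\end{defn}

For such a datum, $I(\sigma)$ is a representation of finite length lying in $\cD_b$.

\begin{prop}\label{data}
Assume \textup{(E)}, \textup{(G)} and \textup{(L)}.

i) For each inducing datum over $b$ we have $c(i_{b!}I(\sigma))\cong\nu_*\Nab_V$, where $V$ is a representation of $S$ whose irreducible constituents all have norm $|b|$.

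ii) Every $\rho\in\Irr(S)$ occurs in such a $V$, for some $b$ and some datum.

iii) For every $(b,\pi)\in\Pi_\phi$ there are two inducing data over $b$ and maps $I(\sigma)\twoheadrightarrow\pi\hookrightarrow I(\sigma')$.
\end{prop}

\begin{proof}
i) Conjugate $\phi$ so that it factors through $\phi_M$, and let $\tau$ correspond to $(\beta,\sigma)$ under (G). The central torus $T\subset S_M$ acts on $\tau$ by the character $\lambda=-\kappa_M(\beta)|_T$. As $\beta$ is basic, $\Nt(\beta)$ is the unique extension of $\kappa_M(\beta)|_T$ to $X^*(\hat T)_{\mathbb{Q}}$ that is invariant under $\Gamma$ and the Weyl group of $\hat M$ \cite{Kot}. Thus
\begin{equation}\label{newton}
\Nt(\beta)=-(\lambda^\flat,-).
\end{equation}
So $|\lambda|=|b|$, and $\lambda^\flat$ is a dominant cocharacter of $\hat G$. The roots of $U\subset\hat U^-$ are then nonpositive on $\lambda^\flat$, which says that $\lambda$ is dominant for $S^\circ$.

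By (E) and Propositions \ref{auteis} and \ref{speceis}, we have $c(i_{b!}I(\sigma))\cong\nu_*A_E$ with $E=\Ind_{S_MU}^B\tau$. The weights of $E$ are the $B$-conjugates of $\lambda$, so they are dominant of norm $|b|$. Hence $E=V_U$ for $V=\Ind_{S_MU}^S\tau$, and $A_E=\Nab_V$.

ii) Start with any $B^\circ=TU$, and let $\lambda$ be a highest weight of $\rho$. Choose a cocharacter $\eta$ of $T$ which is dominant for $S^\circ$ and is killed by no nonzero weight of $T$ in $\hat{\mathfrak g}$. For small rational $\epsilon>0$, the cocharacter $\xi=\lambda^\flat+\epsilon\eta$ has the same two properties, and every weight that is positive on $\xi$ is nonnegative on $\lambda^\flat$.

Conjugate everything in $\hat G$ so that $\xi$ is a dominant cocharacter of $\hat T$. Since $\phi(W_F)$ centralizes $\xi$, the conjugacy class of $\xi$ is $\Gamma$-stable, and so $\xi$ is $\Gamma$-invariant. It defines a standard parabolic $P$ for which ${}^LM=Z_{{}^LG}(\xi)=Z_{{}^LG}(T)$. Then $\phi$ factors through a parameter $\phi_M$, which is discrete because $S_M^\circ=T$ is central in ${}^LM$. Also $B^\circ=S^\circ\cap\hat P^-$, and $\lambda^\flat$ is dominant for $\hat G$.

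Let $\tau$ be an irreducible $S_M$-summand of the $\lambda$-weight space of $\rho_U$, and let $(\beta,\sigma)$ correspond to $\tau$ under (G). The discrete parameter $\phi_M$ factors through the Levi ${}^LM_\beta$, so $\beta$ is basic. Its Newton point is antidominant by \eqref{newton}. So $(P,\beta,\sigma)$ is an inducing datum, and $\Hom_S(\rho,V)=\Hom_{S_M}(\rho_U,\tau)\neq0$.

iii) By Jacquet's subrepresentation theorem, applied to $\pi$ and to its contragredient, $\pi$ is a subrepresentation of one parabolic induction of an irreducible supercuspidal and a quotient of another. Let $\sigma$ be either supercuspidal, defined on a Levi factor $L$ of a parabolic $Q\subset G_b$. We show that $(Q,\sigma)$ comes from an inducing datum.

Choose an $F$-rational cocharacter $\eta$ of $G_b$ defining $(Q,L)$. Over $\breve F$, the group $G_b$ is the centralizer in $G$ of the Newton cocharacter $\Nt(b)$ \cite{Kot}. For small rational $\epsilon>0$, put $\xi=-\Nt(b)+\epsilon\eta$. This is fixed by the $b$-twisted Frobenius. Since $G$ is quasi-split, we may change the representative of $b$ so that $\xi$ is dominant. The Frobenius translate of $\xi$ is then dominant and conjugate to $\xi$, hence equal to $\xi$. So $\xi$ is defined over $F$ and is centralized by $b$. It defines a standard parabolic $P$ with Levi $M$, and $b$ defines a class $\beta\in B(M)$. As $\epsilon$ is small, $\Nt(\beta)$ is central in $M$ and antidominant, $M_\beta=L$, and the twist of $P\cap Z_G(\Nt(\beta))$ is $Q$.

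The parameter $\phi_M$ of $\sigma$ is conjugate to $\phi$ in ${}^LG$, by compatibility with parabolic induction. By (L) it is the semisimplification of a discrete parameter. That parameter has no monodromy because $\phi$ is generic, so it equals $\phi_M$.
\end{proof}

\subsection{The correspondence at a generic parameter}

\begin{thm}\label{main}
Let $\phi$ be semisimple and generic. Assume \textup{(FF)}, \textup{(E)}, \textup{(G)} and \textup{(L)}.

i) For each $(b,\pi)\in\Pi_\phi$ there is a unique $\rho\in\Irr(S_\phi)$ such that
\begin{align*}
c(i_{b!}\pi)&\cong\nu_*\Nab_\rho, & c(i_{b\sharp}\pi)&\cong\nu_*\Del_\rho,\\
c(i_{b\sharp!}\pi)&\cong\nu_*IC_\rho, & c(i_{b!*}\pi)&\cong\nu_*\delta_\rho .
\end{align*}

ii) The functor $c:\cD\to\cC$ is an equivalence. It is t-exact for the hadal t-structure and the $(-d)$-shifted perverse-coherent t-structure.

iii) The map $(b,\pi)\mapsto\rho$ is a bijection $\Pi_\phi\to\Irr(S_\phi)$.
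\end{thm}

\begin{proof}
\emph{Step 1: the sheaves $i_{b!}\pi$.} Let $f$ be the composite $I(\sigma)\twoheadrightarrow\pi\hookrightarrow I(\sigma')$ from Proposition \ref{data} iii), and let $V,V'$ be the corresponding representations of $S$. Their constituents all have norm $|b|$, and $\nu_*$ is fully faithful on sheaves. So (FF) and Lemma \ref{hom} identify the maps among $I(\sigma),I(\sigma')$ with the maps among $V,V'$, compatibly with composition.

Representations of $S$ are semisimple, so there is a map $f':I(\sigma')\to I(\sigma)$ with $ff'f=f$. Then $f'f$ is an idempotent with the same kernel as $f$, so its image is isomorphic to $\pi$. Let $\rho\subset V$ be the image of the corresponding idempotent. We obtain
\begin{equation}\label{shriek}
c(i_{b!}\pi)\cong\nu_*\Nab_\rho,\qquad|\rho|=|b|,
\end{equation}
where $\rho$ is irreducible because $\End(\rho)=\End(\pi)=k$. By Lemma \ref{hom}, the sheaf $\Nab_\rho$ determines $\rho$.

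\medskip\noindent\emph{Step 2: the bijection.} The map $(b,\pi)\mapsto\rho$ is injective by (FF). Given $\rho$, Proposition \ref{data} ii) and (FF) show that $\nu_*\Nab_\rho\cong c(i_{b!}J)$ for a summand $J$ of some $I(\sigma)$, with $|b|=|\rho|$. Let $\pi\subset J$ be irreducible, and let $\rho'$ be attached to $(b,\pi)$. The inclusion gives a nonzero map $\Nab_{\rho'}\to\Nab_\rho$, and $|\rho'|=|\rho|$. So $\rho'\cong\rho$ by Lemma \ref{hom}. This proves iii).

The $i_{b!}\pi$ generate $\cD$, the $\nu_*\Nab_\rho$ generate $\cC$, and $\cD$ is idempotent complete. Hence $c:\cD\to\cC$ is an equivalence.

\medskip\noindent\emph{Step 3: the sheaves $i_{b\sharp}\pi$ and $i_{b\sharp!}\pi$.} Let $\cD_{<m}$ be generated by the $i_{b'!}\pi'$ with $(b',\pi')\in\Pi_\phi$ and $|b'|<m$. By \eqref{shriek} and Step 2, we have $c(\cD_{<m})=\cC_{<m}$. The map $i_{b\sharp}\pi\to i_{b!}\pi$ is a $\cD_{<|b|}$-cover. Indeed its cone lies in $\cD$ and is supported on proper generizations of $b$, while $\Hom^\bullet(i_{b\sharp}\pi,i_{b'!}\pi')=0$ for $b'\neq b$ by adjunction. By Lemma \ref{cover} and the uniqueness of covers, $c$ carries this map to $\nu_*\Del_\rho\to\nu_*\Nab_\rho$.

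Both of these complexes are perverse-coherent, so \eqref{hadal} gives the t-exactness in ii). Taking images in the two hearts gives $c(i_{b\sharp!}\pi)\cong\nu_*IC_\rho$.

\medskip\noindent\emph{Step 4: the perverse t-structure.} Let $A\in\cD$. By Lemma \ref{top} and Step 3,
\[
c(A)\in\cC^{\le0}\iff\Hom(\pi,i_b^*A[n])=0\ \text{ for all }(b,\pi)\in\Pi_\phi\text{ and }n>r .
\]
The right side involves only the stalks of $A$. So it holds for $A$ if and only if it holds for every $i_{b!}i_b^*A$. The functor $c\,i_{b!}:\cD_b\to\cC$ sends irreducible representations to nonzero sheaves in degree zero, so it is t-exact and kills no nonzero object. Thus $c(i_{b!}i_b^*A)\in\cC^{\le0}$ if and only if $i_b^*A$ lies in degrees $\le0$. We conclude that $c(A)\in\cC^{\le0}$ if and only if $A\in{}^pD^{\le0}$.

Now suppose $c(A)\in\cC^{\ge0}$. If $i_b^!A\in\cD_b$ is nonzero, let $n$ be its lowest cohomological degree, and choose an irreducible $\pi\subset H^n(i_b^!A)$. Adjunction gives a nonzero map $i_{b!}\pi\to A[n]$, and hence a nonzero map $\nu_*\Nab_\rho\to c(A)[n]$. This forces $n\ge0$, so $A\in{}^pD^{\ge0}$. Therefore $c^{-1}:\cC\to D(\Bun_G)$ is t-exact for the standard and perverse t-structures.

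\medskip\noindent\emph{Step 5: the sheaves $i_{b!*}\pi$.} Let $\rho$ correspond to $(b,\pi)$, and put $A=c^{-1}(\nu_*\delta_\rho)$. By Step 4, the surjection $\Nab_\rho\to\delta_\rho$ gives a surjection of perverse sheaves $i_{b!}\pi\to A$.

We claim that $A$ is simple among all perverse sheaves on $\Bun_G$. Let $0\neq K\subset A$ be a subobject. Choose $b'$ in the support of $K$ with no proper generization in that support. Then $i_{b'}^!K=i_{b'}^*K$ is nonzero and lies in degree zero. It embeds in $H^0(i_{b'}^!A)$, so it contains an irreducible $\pi'$ with $(b',\pi')\in\Pi_\phi$. The composite $i_{b'!}\pi'\to K\to A$ is nonzero. Its image under $c$ is surjective, since the sheaf $\nu_*\delta_\rho$ is simple. By Step 4 the composite itself is surjective, so $K=A$.

Being a quotient of $i_{b!}\pi$, the sheaf $A$ is supported on the closure of $b$, where $i_b^*=i_b^!$ is exact. So $i_b^*A$ is a quotient of $\pi$. It is nonzero by adjunction, and thus equals $\pi$. The resulting map $A\to{}^pH^0i_{b*}\pi$ is nonzero, hence injective. Therefore $A$ is the image of $i_{b!}\pi\to{}^pH^0i_{b*}\pi$, which is $i_{b!*}\pi$.
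\end{proof}

\section{Applications}

\subsection{Removing the classical correspondence}

Hypothesis (L) was used only in the last paragraph of the proof of Proposition \ref{data}. Full faithfulness can take its place.

\begin{prop}
Theorem \ref{main} holds under \textup{(FF)}, \textup{(E)} and \textup{(G)} alone.
\end{prop}

\begin{proof}
Let $(b,\pi)\in\Pi_\phi$. We must show that the parameter $\phi_M$ in the proof of Proposition \ref{data} iii) is discrete. It suffices to show that the Levi subgroup in the supercuspidal support of $\pi$ has split center of dimension $r$. For then $Z(\hat M)^{\Gamma,\circ}$ is a maximal torus of $S^\circ$, and so equals $S_M^\circ$.

The complex $\cF=c(i_{b!}\pi)$ is killed by $\fm$, and it is nonzero by (FF). Let $K$ be the Koszul complex on finitely many generators of $\fm$. Then $K^\vee\otimes\cF$ is a sum of shifts of $\cF$. So $\Hom^\bullet(K\otimes\mathcal V,\cF)\neq0$ for some vector bundle $\mathcal V$ on $\Par_G$. Since $K\otimes\mathcal V\in\cC$, Theorem \ref{bez} i) gives a dominant $\lambda$ with $\Hom^\bullet(\nu_*p_*A_{-\lambda},\cF)\neq0$.

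Choose a standard parabolic $P'$ for $\lambda$ as in the proof of Proposition \ref{data} ii). Its Levi $M'$ has split center of dimension $\dim T=r$. By Proposition \ref{speceis}, $\nu_*p_*A_{-\lambda}$ is the spectral Eisenstein series of the skyscraper attached to $\Ind_T^{S_{M'}}(-\lambda)$. By (G) and (E), it is a sum of objects $c(\Eis_{P'}i_{\beta!}\sigma')$. Here $\sigma'$ has discrete parameter, so $\beta$ is basic and $\sigma'$ is supercuspidal. This time \eqref{newton} shows that $\Nt(\beta)$ is dominant. So by Proposition \ref{auteis} the summands have the form $c(i_{b'\sharp}I(\sigma'))$.

By (FF) and adjunction, one summand has $b'=b$ and $\Hom^\bullet(I(\sigma'),\pi)\neq0$. The Bernstein center then acts on $I(\sigma')$ and on $\pi$ by the same character. Hence $(M'_\beta,\sigma')$ is the supercuspidal support of $\pi$.
\end{proof}

\end{document}
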